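\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Convex ancient flows in the disc]{A short proof of the classification of convex ancient free boundary curve shortening flows in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bourni and Langford's classification of convex ancient free boundary curve shortening flows in the disc. Uniqueness is proved by counting intersections, with no asymptotic analysis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Curve shortening flow moves a curve with velocity equal to its curvature vector. By the theorems of Gage--Hamilton \cite{GH} and Grayson \cite{Gr}, it contracts every closed embedded planar curve to a round point. Its ancient solutions, which exist for all sufficiently negative times, appear as blow-up limits and tend to be very rigid. The convex ones were determined in the plane by Daskalopoulos--Hamilton--\v Se\v sum \cite{DHS} and Bourni--Langford--Tinaglia \cite{BLT}, and on the sphere by Bryan--Louie \cite{BrLo}.

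In the \emph{free boundary problem}, which goes back to Huisken \cite{Hu} and Stahl \cite{St1,St2}, the evolving curve is an arc whose ends slide along the boundary of a domain and meet it at right angles. Bourni and Langford \cite{BL} found all the convex\footnote{Our curves are compact embedded arcs in $\overline B{}^2$ which meet $\pd B^2$ orthogonally at their endpoints and nowhere else. As in \cite{BL}, \emph{convex} means that the arc cuts off a convex region $\Omega$ from $B^2$, and \emph{locally uniformly convex} means that its curvature $\kappa$ is positive.} ancient solutions when the domain is the unit disc $B^2$. Apart from the stationary diameters, there is just one.

\begin{theorem}[Bourni--Langford]\label{thm:main}
Free boundary curve shortening flow in $B^2$ admits a convex, locally uniformly convex ancient solution $\{\Gamma_t\}_{t\in(-\infty,0)}$, which is unique up to rotations and time translations. Suitably rotated, $\Gamma_t$ is symmetric about the $y$-axis, contracts to $(0,1)$ as $t\to0$, and tends smoothly to $[-1,1]\times\{0\}$ as $t\to-\infty$. Its height $y(x,t)$ over the $x$-axis satisfies\footnote{The minus sign in the exponent is missing, by a misprint, from the statement in the 2021 preprint of \cite{BL}.}
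\[
\ee^{-\lambda^2t}y(x,t)\to A\cosh(\lambda x)\;\;\text{uniformly as}\;\;t\to-\infty\,,
\]
where $A>0$ and $\lambda$ is the positive root of $\lambda\tanh\lambda=1$.
\end{theorem}

The proof in \cite{BL} derives uniqueness from sharp asymptotics. These are first established for a particular solution, built from Angenent ovals, through a series of estimates for the curvature and its derivative. They are then transferred to an arbitrary solution using Alexandrov reflection, monotonicity of the curvature and a linearization. The classification has since been extended to balls \cite{BL2}, convex planar domains \cite{BBC} and mixed boundary conditions \cite{LLM}. Bourni and Franz \cite{BF}, following Choi and Mantoulidis \cite{CM}, have developed a general spectral theory of flows which emerge from a free boundary minimal hypersurface. Their uniqueness results assume either a decay condition or nondegeneracy, and a diameter of the disc is degenerate because it can be rotated.

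Our proof makes use of these rotations. Two solutions which emerge from different diameters meet at most once at very negative times, so they can never cross twice. On the other hand, after a rotation and a time translation, any two solutions have the same endpoints at some time. If they did not coincide at that time, a further small rotation and time translation would make them cross twice and emerge from different diameters. This proves uniqueness.

The rest of the theorem comes from the first variation of area. The area itself gives the bounds needed for existence, and weighted areas give the asymptotics. No barriers or reflection arguments are needed, and no curvature estimates beyond standard parabolic regularity. The uniqueness argument is special to curves in the disc, and does not recover the extensions mentioned above.

Several ingredients are borrowed. The construction as a limit of old solutions, the use of area to prove backwards convergence, and the eigenvalue problem in \S\ref{sec:height} come from \cite{BL}. Area is also used to control the old solutions in \cite{BBC}, and projection onto eigenfunctions is standard (see, for example, \cite{CM}). Lemma \ref{lem:Sturm} is an elementary case of Sturm's principle \cite{An,Ma}. Applying that principle to shifted copies of solutions, in order to show that a solution is determined by two numbers, is familiar from the theory of scalar reaction-diffusion equations \cite{AF,FM}.

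Propositions \ref{prop:existence}, \ref{prop:height} and \ref{prop:uniqueness} together prove Theorem \ref{thm:main}.

\section{Existence}

In this section we construct a symmetric ancient solution and determine its behaviour as $t\to-\infty$. We identify $\R^2$ with $\mathbb C$.

\subsection{Preliminaries}

We quote two standard facts about the forward problem. The first is used in \cite{BL} in the same way, and the second takes the place of Stahl's interior estimates there.

\smallskip
\noindent\textbf{(A)} (Stahl \cite{St1,St2}; see also \cite{LZ}.) \emph{Each smooth, convex, locally uniformly convex free boundary curve in the disc generates a unique maximal solution. This solution is $C^2$ up to the initial time and smooth afterwards, stays convex and locally uniformly convex, and contracts to a point of $\pd B^2$ in finite time. Moreover, at each time after the initial one, any convex solution is either straight or has $\kappa>0$ up to its endpoints.}

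\smallskip
The last sentence is the strong maximum principle and Hopf's lemma for the equation $\kappa_t=\kappa_{ss}+\kappa^3$, with $\kappa_s=\pm\kappa$ at the endpoints.

\smallskip
\noindent\textbf{(B)} (Parabolic regularity \cite{LSU}.) \emph{Let $I$ be a compact interval and let $a>0$ and $b$ be smooth functions on $I\times\R^2$. Suppose that $u$ is a smooth solution to
\begin{equation}\label{eq:Neumann}
u_t=a(\xi,u,u_\xi)u_{\xi\xi}+b(\xi,u,u_\xi)\,,\qquad u_\xi|_{\pd I}=0
\end{equation}
on $I\times[t_0-1,t_0]$ with $|u|,|u_\xi|\le1$. Then each derivative of $u$ is bounded on $I\times\{t_0\}$ in terms of its order, $I$, $a$ and $b$.}

\smallskip
This is the H\"older estimate of \cite[Chapter III]{LSU} for $p=u_\xi$, which solves $p_t=(ap_\xi+b)_\xi$ with zero boundary values, followed by the Schauder estimates of \cite[Chapter IV]{LSU}.

\subsection{Area and turning angle}

Let $\Gamma$ be a convex free boundary curve, oriented so that $\Omega$ lies to its left. Its unit tangent is $\ee^{i\theta}$, where $\theta$ increases through an interval
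\[
J\doteqdot[\theta_-,\theta_+]\;\;\text{of length}\;\;2\beta\doteqdot\theta_+-\theta_-=\int_\Gamma\kappa\,ds\,.
\]
By the boundary condition, $\Gamma$ runs from $-\ee^{i\theta_-}$ to $\ee^{i\theta_+}$. Since $\pd\Omega$ has two right angles and total turning $2\pi$, the rest of $\pd\Omega$ is an arc of $\pd B^2$ of length $\pi-2\beta$. In particular, $\beta<\frac\pi2$.

The tangent lines to $\Gamma$ at its endpoints pass through the origin. By convexity, $\Omega$ is therefore contained in the sector spanned by the boundary arc, and contains the circular segment spanned by it. The sector has area $\frac\pi2-\beta$. It differs from the segment by the triangle with vertices $0$, $-\ee^{i\theta_-}$ and $\ee^{i\theta_+}$, which contains $\Gamma$ and has area $\frac12\sin2\beta\le\beta$. Thus
\begin{equation}\label{eq:area}
\beta\le m\le2\beta\,,\;\;\text{where}\;\;m\doteqdot\tfrac\pi2-\area(\Omega)\,.
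\end{equation}

\begin{lemma}\label{lem:angle}
Let $\{\Gamma_t\}$ be a convex, locally uniformly convex solution which contracts to a point at time $0$. Then $\theta_+$ is strictly increasing, $\theta_-$ is strictly decreasing, $\beta\to\frac\pi2$ as $t\to0$, and
\begin{equation}\label{eq:angle}
\tfrac\pi4\ee^{2t}\le\beta(t)\le\tfrac\pi2\ee^t\,.
\end{equation}
\end{lemma}
\begin{proof}
The endpoints move with velocity $\kappa\,i\ee^{i\theta}$, so $\theta_\pm'=\pm\kappa$. The distance between them is $2\cos\beta$, so $\beta\to\frac\pi2$ as $t\to0$. The first variation of area is $m'=\int_{\Gamma_t}\kappa\,ds=2\beta$, so \eqref{eq:area} gives $m\le m'\le2m$. Since $m\to\frac\pi2$ as $t\to0$, we obtain $\frac\pi2\ee^{2t}\le m\le\frac\pi2\ee^t$. Now apply \eqref{eq:area} once more.
\end{proof}

\subsection{Straightening the boundary}

Set $I\doteqdot[-\frac\pi4,\frac\pi4]$. The conformal map $z=\tan\zeta$, where $\zeta=\xi+i\eta$, takes the strip $I\times\R$ onto $\overline B{}^2\setminus\{\pm i\}$ and $I\times\{0\}$ onto the horizontal diameter.

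Suppose that $J\subset[-\delta,\delta]$ with $\delta$ small. Since $\Gamma$ lies in the triangle above, it satisfies $|y|\le\sin\delta$. Since $d\zeta=dz/(1+z^2)$, its preimage in the strip has height $O(\delta)$ and tangent angle $\theta-\arg(1+z^2)=O(\delta)$. We may therefore fix $\delta\in(0,\frac\pi4)$ so that the preimage of every such curve is a graph $\eta=u(\xi)$ over $I$ with $|u|,|u_\xi|\le1$. We call a convex curve \emph{nearly horizontal} if $J\subset[-\delta,\delta]$, and we call $u$ its \emph{profile}.

The Euclidean metric pulls back to $\ee^{2\psi}|d\zeta|^2$, where $\psi\doteqdot\log|\sec^2\zeta|$. So the profile of a nearly horizontal solution satisfies
\[
u_t=\ee^{-2\psi}\left(\frac{u_{\xi\xi}}{1+u_\xi^2}+\psi_\xi u_\xi-\psi_\eta\right),\qquad u_\xi|_{\pd I}=0\,,
\]
with $\psi$ and its derivatives evaluated at $(\xi,u)$. All we shall use is that this problem has the form \eqref{eq:Neumann}.

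\subsection{Taking the limit}

\begin{proposition}\label{prop:existence}
There is a convex, locally uniformly convex ancient solution $\{\Gamma_t\}_{t\in(-\infty,0)}$ which is symmetric about the $y$-axis, contracts to $(0,1)$ as $t\to0$, and tends smoothly to $[-1,1]\times\{0\}$ as $t\to-\infty$.
\end{proposition}
\begin{proof}
For $\rho\in(0,\frac\pi2)$, let $\{\Gamma^\rho_t\}_{t\in[\alpha_\rho,0)}$ be the solution which (A) produces from the circular free boundary arc with $J=[-\rho,\rho]$, translated so that it contracts at time $0$. It is symmetric about the $y$-axis, by uniqueness, so that $J=[-\beta,\beta]$ at all times.

The lower bound in \eqref{eq:angle} gives $\frac\pi4\ee^{2\alpha_\rho}\le\rho$, so $\alpha_\rho\to-\infty$ as $\rho\to0$. The upper bound shows that $\Gamma_t^\rho$ is nearly horizontal for $t\le T\doteqdot\log\frac{2\delta}\pi$. By (B), the profiles converge smoothly on compact subsets of $I\times(-\infty,T]$ along some sequence $\rho\to0$. The limit is a convex, symmetric ancient solution which satisfies \eqref{eq:angle}. It is therefore never straight, and hence has $\kappa>0$.

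Use (A) to continue this solution until it contracts to a point, and translate time so that this happens at $t=0$. Symmetry persists, so the final point is $\lim_{t\to0}\ee^{i\beta(t)}=i$. Finally, $|y|\le\sin\beta\to0$ as $t\to-\infty$. So the profile tends to zero uniformly, and hence smoothly by (B).
\end{proof}

\subsection{Asymptotics for the height}\label{sec:height}

The curve $\Gamma_t$ just constructed is the graph of an even, convex, nonnegative function $y(\cdot,t)$ on $[-\ell,\ell]$, where $\ell\doteqdot\cos\beta$, and
\[
y_t=\frac{y_{xx}}{1+y_x^2}\,,\qquad y(\ell,t)=\sin\beta\,,\qquad y_x(\ell,t)=\tan\beta\,.
\]
We extend $y(\cdot,t)$ to $[-1,1]$ by the constant value $\sin\beta$.

\begin{proposition}\label{prop:height}
There is a constant $A>0$ such that $\ee^{-\lambda^2t}y(x,t)\to A\cosh(\lambda x)$ uniformly on $[-1,1]$ as $t\to-\infty$.
\end{proposition}
\begin{proof}
By symmetry, it is enough to work on $[0,1]$. The eigenfunctions $\phi_0,\phi_1,\dots$ of the regular Sturm--Liouville problem
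\[
\phi''=\mu\phi\,,\qquad\phi'(0)=0\,,\qquad\phi'(1)=\phi(1)
\]
form an orthogonal basis of $L^2(0,1)$. An eigenfunction with $\mu=k^2\ge0$ is a multiple of $\cosh(kx)$ with $k\tanh k=1$. So we may take $\phi_0(x)=\cosh(\lambda x)$ and $\mu_0=\lambda^2$, and then $\mu_j<0$ for all $j\ge1$.

The part of the quarter disc $B^2\cap\{x,y>0\}$ below $\Gamma_t$ has area $m/2$. Consider its weighted areas
\[
m_j(t)\doteqdot\int_0^\ell\phi_j\,y\,dx+\int_\ell^1\phi_j\sqrt{1-x^2}\,dx\,.
\]
In what follows, $t\to-\infty$ and implied constants may depend on $j$. Since $1-\ell=O(\beta^2)$, and $\sqrt{1-x^2}\le y=\sin\beta$ on $[\ell,1]$,
\begin{equation}\label{eq:coefficients}
m_j=\int_0^\ell\phi_j\,y\,dx+O(\beta^3)=\int_0^1\phi_j\,y\,dx+O(\beta^3)\,.
\end{equation}
When we differentiate $m_j$, the two terms containing $\ell'$ cancel, leaving $m_j'=\int_0^\ell\phi_j\,y_t\,dx$. By convexity,
\[
\int_0^\ell|y_t-y_{xx}|\,dx\le\int_0^\ell y_x^2\,y_{xx}\,dx=\tfrac13\tan^3\beta\,,
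\]
while two integrations by parts give
\[
\int_0^\ell\phi_j\,y_{xx}\,dx=\mu_j\int_0^\ell\phi_j\,y\,dx+\big(\phi_j(\ell)-\ell\phi_j'(\ell)\big)\tan\beta\,.
\]
The factor $\phi_j(\ell)-\ell\phi_j'(\ell)$ vanishes when $\ell=1$, so it is $O(\beta^2)$. Altogether,
\begin{equation}\label{eq:ode}
m_j'=\mu_jm_j+O(\beta^3)\,.
\end{equation}

Since $\phi_0\ge1$, \eqref{eq:area} gives $m_0\ge m/2\ge\beta/2$. Dividing \eqref{eq:ode} by $m_0$ and using \eqref{eq:angle}, we find that
\[
(\log m_0-\lambda^2t)'=O(\beta^2)=O(\ee^{2t})\,,
\]
which is integrable near $-\infty$. So $\ee^{-\lambda^2t}m_0$ tends to a limit $L\in(0,\infty)$, and in particular $\beta=O(\ee^{\lambda^2t})$. For $j\ge1$, the function $m_j$ is bounded and $\mu_j<0$, so integrating \eqref{eq:ode} from $-\infty$ gives
\[
|m_j(t)|\le C_j\int_{-\infty}^t\ee^{\mu_j(t-\sigma)}\ee^{3\lambda^2\sigma}\,d\sigma=O(\ee^{3\lambda^2t})\,.
\]

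Because $0\le y\le\sin\beta$ and $|y_x|\le\tan\beta$, the functions $\ee^{-\lambda^2t}y(\cdot,t)$ are uniformly bounded and uniformly Lipschitz as $t\to-\infty$. By \eqref{eq:coefficients}, any uniform subsequential limit has inner product $L$ with $\phi_0$ and is orthogonal to every other $\phi_j$. It therefore equals $A\phi_0$, where $A\doteqdot L/\int_0^1\phi_0^2\,dx>0$. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\section{Uniqueness}

In this section, all ancient solutions are convex and locally uniformly convex, and are continued by (A) until they contract to a point. We make no use of Proposition \ref{prop:height}.

\subsection{Backwards convergence}

By Lemma \ref{lem:angle}, the intervals $J_t$ of an ancient solution are nested, and their length tends to zero as $t\to-\infty$. They therefore shrink to a single angle, which we call the \emph{initial direction} of the solution. A time translation does not change the initial direction, while a rotation through an angle $\omega$ adds $\omega$ to it. Nestedness also shows that a solution which is nearly horizontal at one time is nearly horizontal at all earlier times.

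\subsection{Double crossings}

We say that a function $w$ on $I$ has a \emph{double crossing} if there are points $\xi_1<\xi_2<\xi_3$ in $I$ with
\[
w(\xi_1)<0\,,\qquad w(\xi_2)>0\,,\qquad w(\xi_3)<0\,.
\]

\begin{lemma}\label{lem:Sturm}
Let $u$ and $v$ be smooth solutions to \eqref{eq:Neumann} on $I\times[t_1,t_2]$. If $u-v$ has a double crossing at time $t_2$, then it has one at time $t_1$.
\end{lemma}
\begin{proof}
Set $w\doteqdot\ee^{-Kt}(u-v)$. Subtracting the two equations, we find that
\[
w_t=Pw_{\xi\xi}+Qw_\xi+Rw\,,\qquad w_\xi|_{\pd I}=0\,,
\]
where the coefficients are continuous, $P>0$ and, if $K$ is large enough, $R<0$. The function
\[
Z(\xi_1,\xi_2,\xi_3,t)\doteqdot\min\{-w(\xi_1,t),\,w(\xi_2,t),\,-w(\xi_3,t)\}
\]
attains a positive maximum over $\xi_1\le\xi_2\le\xi_3$ in $I$ and $t\in[t_1,t_2]$. It suffices to show that this can only happen at $t=t_1$.

Suppose that it happens at some $t>t_1$. Move $\xi_2$ to a maximum point of $w(\cdot,t)$ on $[\xi_1,\xi_3]$. Then move $\xi_1$ and $\xi_3$ to minimum points of $w(\cdot,t)$ on $I\cap\{\xi\le\xi_2\}$ and $I\cap\{\xi\ge\xi_2\}$, respectively. This does not decrease $Z$. In view of the signs, $\xi_2$ is now a positive local maximum of $w(\cdot,t)$ on $I$, while $\xi_1$ and $\xi_3$ are negative local minima. At all three points $w_\xi=0$ (at an endpoint of $I$, by the boundary condition), and hence $ww_{\xi\xi}\le0$. So $ww_t\le Rw^2<0$ there. All three values $|w(\xi_k,\cdot)|$ were thus strictly larger slightly before time $t$, which contradicts the maximality of $Z$.
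\end{proof}

\subsection{Uniqueness}

We first show that a timeslice of an ancient solution is determined by its endpoints.

\begin{lemma}\label{lem:endpoints}
If two ancient solutions $\{\Gamma_t\}$ and $\{\Gamma'_t\}$ satisfy $J_{t_0}=J'_{t_0}\subset(-\delta,\delta)$ at some time $t_0$, then $\Gamma_{t_0}=\Gamma'_{t_0}$.
\end{lemma}
\begin{proof}
The two curves have the same endpoints, so their profiles agree on $\pd I$. Suppose that the profiles differ at some interior point $\xi_0$. Exchanging the solutions if necessary, we may assume that the profile of $\Gamma_{t_0}$ is the larger one there.

For small $\tau$ and $\omega$, the solution
\[
\widehat\Gamma_t\doteqdot\ee^{i\omega}\,\Gamma'_{t+\tau}
\]
is nearly horizontal at time $t_0$, and hence for all $t\le t_0$. Let $u$ and $v$ be the profiles of $\Gamma_t$ and $\widehat\Gamma_t$. First take $\omega=0$ and fix $\tau>0$ so small that $u(\xi_0,t_0)>v(\xi_0,t_0)$ still holds. Both endpoints of $\Gamma'_t$ move strictly upwards, by Lemma \ref{lem:angle}, so $u(\cdot,t_0)<v(\cdot,t_0)$ on $\pd I$. Thus $u-v$ has a double crossing at time $t_0$. This remains true for all sufficiently small $\omega$, and we fix such an $\omega$ for which $\{\Gamma_t\}$ and $\{\widehat\Gamma_t\}$ have different initial directions.

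By Lemma \ref{lem:Sturm}, $u-v$ has a double crossing at every time $t\le t_0$, so $\Gamma_t$ and $\widehat\Gamma_t$ meet in at least two points. Both curves are graphs over intervals of the $x$-axis, so Rolle's theorem gives a pair of parallel tangents. That is, $J_t\cap\widehat J_t\ne\emptyset$ for all $t\le t_0$. This is impossible, since these intervals shrink to different angles as $t\to-\infty$.
\end{proof}

\begin{proposition}\label{prop:uniqueness}
Every convex, locally uniformly convex ancient solution agrees, after a rotation and a time translation, with the solution $\{\Gamma_t\}_{t\in(-\infty,0)}$ of Proposition \ref{prop:existence}.
\end{proposition}
\begin{proof}
Normalize the given solution $\{\Gamma_t'\}$ so that it also contracts to $(0,1)$ at time $0$. Take any $t_0$ so negative that $J_{t_0}\subset(-\delta,\delta)$. By Lemma \ref{lem:angle}, the length of $J'_t$ takes every value in $(0,\pi)$, so there are $\tau$ and $\omega$ with $J'_{t_0+\tau}+\omega=J_{t_0}$. Lemma \ref{lem:endpoints} then gives
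\[
\ee^{i\omega}\,\Gamma'_{t+\tau}=\Gamma_t
\]
at $t=t_0$, and the uniqueness in (A) extends this to all later times. Comparing the final times and the final points, we find that $\tau=0$ and $\ee^{i\omega}=1$. So $\Gamma'_t=\Gamma_t$ for all $t\in[t_0,0)$, and $t_0$ may be taken arbitrarily negative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An}
\textsc{Angenent, S.}
The zero set of a solution of a parabolic equation.
\emph{J. Reine Angew. Math. 390} (1988), 79--96.

\bibitem{AF}
\textsc{Angenent, S., and Fiedler, B.}
The dynamics of rotating waves in scalar reaction diffusion equations.
\emph{Trans. Amer. Math. Soc. 307} (1988), 545--568.

\bibitem{BBC}
\textsc{Bourni, T., Burns, N., and Catron, S.}
Classification of convex ancient solutions to free boundary curve shortening flow in convex domains.
arXiv:2404.08824.

\bibitem{BF}
\textsc{Bourni, T., and Franz, G.}
Ancient solutions to free boundary mean curvature flow.
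arXiv:2602.08850.

\bibitem{BL}
\textsc{Bourni, T., and Langford, M.}
Classification of convex ancient free-boundary curve-shortening flows in the disc.
\emph{Anal. PDE 16}, 9 (2023). arXiv:2111.06051.

\bibitem{BL2}
\textsc{Bourni, T., and Langford, M.}
Classification of convex ancient free boundary mean curvature flows in the ball.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26} (2025), 581--603.

\bibitem{BLT}
\textsc{Bourni, T., Langford, M., and Tinaglia, G.}
Convex ancient solutions to curve shortening flow.
\emph{Calc. Var. Partial Differential Equations 59} (2020). arXiv:1903.02022.

\bibitem{BrLo}
\textsc{Bryan, P., and Louie, J.}
Classification of convex ancient solutions to curve shortening flow on the sphere.
\emph{J. Geom. Anal. 26} (2016), 858--872.

\bibitem{CM}
\textsc{Choi, K., and Mantoulidis, C.}
Ancient gradient flows of elliptic functionals and Morse index.
\emph{Amer. J. Math. 144} (2022), 541--573.

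\bibitem{DHS}
\textsc{Daskalopoulos, P., Hamilton, R., and \v Se\v sum, N.}
Classification of compact ancient solutions to the curve shortening flow.
\emph{J. Differential Geom. 84} (2010), 455--464.

\bibitem{FM}
\textsc{Fiedler, B., and Mallet-Paret, J.}
A Poincar\'e--Bendixson theorem for scalar reaction diffusion equations.
\emph{Arch. Rational Mech. Anal. 107} (1989), 325--345.

\bibitem{GH}
\textsc{Gage, M., and Hamilton, R.~S.}
The heat equation shrinking convex plane curves.
\emph{J. Differential Geom. 23} (1986), 69--96.

\bibitem{Gr}
\textsc{Grayson, M.~A.}
The heat equation shrinks embedded plane curves to round points.
\emph{J. Differential Geom. 26} (1987), 285--314.

\bibitem{Hu}
\textsc{Huisken, G.}
Nonparametric mean curvature evolution with boundary conditions.
\emph{J. Differential Equations 77} (1989), 369--378.

\bibitem{LSU}
\textsc{Lady\v zenskaja, O.~A., Solonnikov, V.~A., and Ural'ceva, N.~N.}
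\emph{Linear and quasilinear equations of parabolic type}.
Translations of Mathematical Monographs 23, American Mathematical Society, 1968.

\bibitem{LLM}
\textsc{Langford, M., Liu, Y., and McNamara, G.}
Ancient curve shortening flow in the disc with mixed boundary condition.
arXiv:2404.01525.

\bibitem{LZ}
\textsc{Langford, M., and Zhu, J.~J.}
A distance comparison principle for curve shortening flow with free boundary.
arXiv:2302.14258.

\bibitem{Ma}
\textsc{Matano, H.}
Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29} (1982), 401--441.

\bibitem{St1}
\textsc{Stahl, A.}
Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition.
\emph{Calc. Var. Partial Differential Equations 4} (1996), 385--407.

\bibitem{St2}
\textsc{Stahl, A.}
Convergence of solutions to the mean curvature flow with a Neumann boundary condition.
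\emph{Calc. Var. Partial Differential Equations 4} (1996), 421--441.

\end{thebibliography}

\end{document}
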